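\documentclass[12pt]{extarticle}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\sd}{\mathbin{\triangle}}
\title{\textbf{Gaussoids and Quadrics}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Boege, D'Al\`i, Kahle and Sturmfels characterized gaussoids by compatibility with certain trinomials in the minors of a symmetric matrix. They conjectured that compatibility extends to all quadratic relations. We prove that it extends to all quadrics with at most seven terms, and that seven is optimal on every ground set of size at least five. In each such size, the conjecture has a counterexample whose proper minors are all realizable. Inference rules that characterize compatibility with all quadrics need exponentially many antecedents. Still, doubly exponentially many gaussoids are compatible with all relations up to any fixed degree.
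\end{abstract}

\section{Introduction}

A matroid is a vanishing pattern of Pl\"ucker coordinates that no Grassmann--Pl\"ucker relation rules out. Gaussoids, which Ln\v{e}ni\v{c}ka and Mat\'u\v{s} \cite{LM} defined as a model for Gaussian conditional independence, have a description of the same kind. It is due to Boege, D'Al\`i, Kahle and Sturmfels \cite{BDKS}, and it uses only relations with three terms. This article determines how far that description extends to longer quadrics.

We write unions by juxtaposition and use $\sd$ for symmetric difference. A symmetric $n\times n$-matrix $\Sigma$ has principal minors $p_K=\det\Sigma_{K,K}$ and almost-principal minors $a_{ij|K}=\det\Sigma_{iK,jK}$, where $i$ and $j$ are listed before $K$. We view these symbols as unknowns, forming sets $\mathcal P$ and $\mathcal A$. They label the vertices and the $2$-faces of the $n$-cube. The homogeneous relations among the minors generate the ideal $J_n\subset\RR[\mathcal P\cup\mathcal A]$.

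Fix $\G\subseteq\mathcal A$. A term of a polynomial \emph{survives} $\G$ if none of its factors lies in $\G$. The set $\G$ is \emph{compatible} with the polynomial unless exactly one term survives. By \cite[Theorem~2.4]{BDKS}, the \emph{gaussoids} are the sets compatible with the \emph{edge trinomials}. These are the images of
\[
p_\emptyset\,a_{23|1}-p_1a_{23}+a_{12}a_{13}
\]
under the symmetries of the cube. A gaussoid is \emph{realizable} if it is the set of vanishing almost-principal minors of a positive definite matrix.

Conjecture~2.5 in \cite{BDKS} asserts that gaussoids are compatible with every quadric in $J_n$. It was derived there for $n\le4$ from a classification of small gaussoids. In another direction, Boege \cite{Boe} proved that every minimal gaussoid containing two given elements is realizable. This implies compatibility with all trinomials in $J_n$.

Call $\G$ \emph{sparse} if no $3$-face of the cube contains two of its elements. At least two terms of each edge trinomial survive such a set, so it is a gaussoid. This source of gaussoids was used by Boege and Kahle \cite{BK}.

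\begin{example}\label{ex:eight}
Let $n\ge5$. Corollary~\ref{cor:skew} will show that $J_n$ contains the quadric
\begin{align*}
&a_{12}a_{12|345}+\underline{a_{12|34}}\,a_{12|5}-\underline{a_{12|35}}\,a_{12|4}-\underline{a_{12|45}}\,a_{12|3}\\
&\quad-\underline{a_{34}}\,a_{34|125}-\underline{a_{34|12}}\,a_{34|5}+\underline{a_{34|15}}\,a_{34|2}+\underline{a_{34|25}}\,a_{34|1}.
\end{align*}
The seven underlined unknowns form a sparse gaussoid. Only the first term survives it, so the conjecture is false for all $n\ge5$. \hfill$\diamondsuit$
\end{example}

We have an unconfirmed recollection of an earlier counterexample by Xiangying Chen, and we claim no priority for the bare failure of the conjecture. Our subject is what remains true, and whether further axioms can repair the rest.

Section~\ref{s:cuts} describes the quadrics in $J_n$ by cuts and matchings. Our main result, Theorem~\ref{thm:main}, states that gaussoids are compatible with all quadrics of at most seven terms, for every $n$. Example~\ref{ex:eight} shows that this is optimal.

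Sullivant \cite{Sul} and \v{S}ime\v{c}ek \cite{Sim} proved that realizability has no finite axiomatization. We show that this happens already for quadrics, in two senses. Theorem~\ref{thm:minors} gives, for each $n\ge5$, a gaussoid that is incompatible with a quadric although all its proper minors are realizable. Section~\ref{s:rules} shows that inference rules characterizing compatibility with all quadrics need exponentially many antecedents. Section~\ref{s:higher} treats relations of higher degree. None of the proofs requires a new machine computation.

\section{Cuts and Matchings}\label{s:cuts}

We use two operations from \cite[\S\S\,2--3]{BDKS}. The \emph{reflection} in direction $k$ sends $p_K$ to $\pm p_{K\sd k}$ and $a_{ij|K}$ to $\pm a_{ij|(K\sd k)\setminus ij}$. With suitable signs it preserves $J_n$, and it maps gaussoids to gaussoids.

Next, for disjoint $F,L\subseteq[n]$, the \emph{face} $(F|L)$ consists of the unknowns $p_{KL}$ and $a_{ij|KL}$ with $i,j\in F$ and $K\subseteq F$. Up to the factor $p_L$, these are the minors of a Schur complement, which is an arbitrary symmetric $F\times F$-matrix. Their relations therefore form a copy $J_F$ of $J_{|F|}$. The elements of a gaussoid that lie in a face form a gaussoid on $F$, called a \emph{minor}. Minors of realizable gaussoids are realizable.

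The ideal $J_n$ is graded by \emph{weights} in $\mathbb Z^n$. The weight of $p_K$ is $-1$ on $K$ and $+1$ elsewhere. That of $a_{ij|K}$ is the same, except for zeros at $i$ and $j$. If $\G$ is incompatible with a quadric, then it is incompatible with the weight component containing the surviving term. So we only consider quadrics of a single weight.

The entries $\pm2$ of the weight confine such a quadric to a face. We pass to that face and reflect each entry $-1$ to $+1$. The weight then has $4$, $2$ or $0$ ones, and zeros elsewhere. We call this number the \emph{type} of the quadric, and we work on the ground set $F$.

Consider a generic symmetric matrix whose off-diagonal support is a disjoint union of paths. Its principal minors are nonzero. Its minor $a_{ij|K}$ is nonzero if and only if $i,j$ lie on the same path and $K$ contains all vertices between them.

A monomial of type $4$ has the form $a_{ij|K}a_{kl|K'}$, where $ijK$ and $klK'$ partition $F$. Take a path from $i$ to $j$ through $K$ and a path from $k$ to $l$ through $K'$. At the resulting matrix, no other monomial of this weight is nonzero. Hence $J_F$ has no quadrics of type $4$.

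For the other types we need the following identity. Let $s,t\in F$, put $N=F\setminus st$, and write $\bar S=N\setminus S$ for $S\subseteq N$. We allow $s=t$, with $a_{ss|K}=p_{sK}$. Then $J_F$ contains
\begin{equation}\label{eq:laplace}
\Lambda_{st}(S)=p_{\bar S}a_{st|S}-p_Sa_{st|\bar S}
+\sum_{j\in S}a_{sj|S\setminus j}\,a_{tj|\bar S}
-\sum_{j\in\bar S}a_{sj|S}\,a_{tj|\bar S\setminus j}.
\end{equation}
Indeed, let $u$ be column $s$ of the adjugate of $\Sigma_{sS,sS}$, and let $v$ be column $t$ of the adjugate of $\Sigma_{t\bar S,t\bar S}$, both padded with zeros. Then \eqref{eq:laplace} evaluates to $v^T(\Sigma u)-u^T(\Sigma v)=0$. These are the restricted Grassmann--Pl\"ucker relations of Kim \cite{Kim}.

Suppose that $s\ne t$ and $N\neq\emptyset$. The monomials whose weight has its two ones at $s,t$ label the edges of a directed graph $\Gamma$ on the vertex set $2^N$. The \emph{cube edge} $jK\to K$ has the label $a_{sj|K}a_{tj|N\setminus jK}$, and the \emph{diagonal} $S\to\bar S$ has the label $p_{\bar S}a_{st|S}$. Thus antipodal vertices are joined by two diagonals, and $\Lambda_{st}(S)$ is the net outflow at $S$. Summing over $S\in U$ gives a \emph{cut quadric}, whose terms are the edges with exactly one end in $U$. For $N=\emptyset$ there is a single monomial and no relation.

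\begin{proposition}\label{prop:cut}
The $\Lambda_{st}(S)$ span the quadrics of this weight in $J_F$. If $\G$ is incompatible with such a quadric $f$, then it is incompatible with a cut quadric whose monomials all occur in $f$. Hence $\G$ is compatible with all of them if and only if the surviving edges of $\Gamma$ form a graph without bridges.
\end{proposition}

\begin{proof}
By \eqref{eq:laplace}, evaluating the labels at a zero of $J_F$ gives a circulation on $\Gamma$. Use the matrix of a path from $s$ to $t$ through all of $N$. The support of its circulation is a cycle, consisting of a shortest cube path from $\emptyset$ to $N$ and the diagonal $N\to\emptyset$.

By reordering and reflecting, we obtain every cycle made of a shortest cube path between antipodal vertices and one of their two diagonals. Differences of these cycles give all squares of the cube, and every diagonal occurs. So they span the cycle space of $\Gamma$.

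The coefficient vector of $f$ is orthogonal to that space. Hence $f=\sum_S\varphi(S)\Lambda_{st}(S)$ for some function $\varphi$, and the edge $S\to T$ has coefficient $\varphi(S)-\varphi(T)$. If $S\to T$ is the only surviving term, take for $U$ the level set of $\varphi$ that contains $S$.
\end{proof}

We turn to type $0$. If a quadric in $J_F$ has a term $p_Sp_{F\setminus S}$, then it has two such terms, as one sees by evaluating at the identity matrix. Every $\G$ is then compatible with it. There remain the \emph{pure} quadrics
\[
f=\sum_{P}\ \sum_{\{K,K'\}}c_P(K)\,a_{P|K}\,a_{P|K'} .
\]
Here $P$ runs over the two-element subsets of $F$, we set $K'=F\setminus PK$, and $c_P(K)=c_P(K')$. Put $\chi_T(K)=(-1)^{|T\cap K|}$. The Fourier expansion of $c_P$ has the form
\[
c_P=\sum_{M}\gamma_P^M\,\chi_{M\setminus P},\qquad P\subseteq M\subseteq F,\quad |M|\text{ even}.
\]
The use of matchings below is adapted from the proof of \cite[Theorem~6.5]{BDKS}.

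\begin{proposition}\label{prop:match}
A pure quadric lies in $J_F$ if and only if, for each $M$, there are numbers $\lambda^M_i$, $i\in M$, with sum zero such that $\gamma_{ij}^M=\lambda_i^M+\lambda_j^M$.
\end{proposition}

\begin{proof}
For $S\subseteq F$ put $z(S)=p_Sp_{F\setminus S}$ and $w_P(S)=a_{P|S\setminus P}\,a_{P|F\setminus PS}$. The case $s=t=i$ of \eqref{eq:laplace} gives
\[
z(S)-z(S\sd i)+\sum_{j\ne i}\chi_{ij}(S)w_{ij}(S)\in J_F .
\]
Let $i\in M$, multiply by $\chi_M(S)$, and sum over $S$. The terms with $j\notin M$ cancel, leaving
\[
2\sum_S\chi_M(S)z(S)+\sum_{j\in M\setminus i}\sum_S\chi_{M\setminus ij}(S)w_{ij}(S)\in J_F .
\]
The combination of these quadrics with coefficients $\lambda_i^M$ is a positive multiple of $f$.

Conversely, let $f\in J_F$ and let $\mu$ be a matching in $F$. Take the block diagonal matrix with a block $\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$ for each pair in $\mu$, and ones in the other diagonal positions. The value of $a_{P|K}a_{P|K'}$ is $(-1)^{|\mu|-1}$ if $P\in\mu$ and $K$ splits no pair of $\mu$. Otherwise it is zero. The average of $\chi_T$ over these $K$ is $1$ if $T$ is a union of pairs in $\mu$, and $0$ otherwise. Therefore
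\[
\sum_{\mu'\subseteq\mu}\ \sum_{P\in\mu'}\gamma_P^{\bigcup\mu'}=0 .
\]
By induction on $|M|$, the sum of $\gamma^M$ over any perfect matching of $M$ is zero. This settles $|M|=2$. For $|M|\ge4$ it gives $\gamma^M_{ij}+\gamma^M_{kl}=\gamma^M_{ik}+\gamma^M_{jl}$. Thus $\lambda_i^M=(\gamma^M_{ij}+\gamma^M_{ik}-\gamma^M_{jk})/2$ is independent of $j,k$, and these numbers have the required properties.
\end{proof}

Call the pair $P$ \emph{active} if $c_P\ne0$.

\begin{corollary}\label{cor:skew}
Each active pair of a pure quadric in $J_F$ contributes at least two terms. If there are at most three active pairs, or if they are pairwise disjoint, then
\begin{equation}\label{eq:skew}
c_P=\sum_Q\gamma_{PQ}\,\chi_Q\qquad\text{with}\quad\gamma_{PQ}=-\gamma_{QP},
\end{equation}
where $Q$ runs over the active pairs disjoint from $P$. Every pure quadric of the form \eqref{eq:skew} lies in $J_F$.
\end{corollary}

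\begin{proof}
The mean of $c_P$ is $\gamma^P_P=0$, which proves the first claim. Let $|M|\ge6$. Under either hypothesis, the inactive pairs in $M$ form a connected graph on $M$ that contains a triangle. We have $\lambda^M_i=-\lambda^M_j$ along its edges, so $\lambda^M=0$. For $|M|=4$, the condition in Proposition~\ref{prop:match} says exactly that $\gamma^M_P=-\gamma^M_{M\setminus P}$.
\end{proof}

The quadric in Example~\ref{ex:eight} has $F=[5]$, $c_{12}=\chi_{34}$ and $c_{34}=-\chi_{12}$.

\section{Short Quadrics}\label{s:short}

Fix a gaussoid $\G$ on $F$. For $S\subseteq F$ and $i\neq j$, write $i\sim_Sj$ if $a_{ij|S\setminus ij}\notin\G$. Let $\nu_S(i)$ be the set of neighbors of $i$ in this graph. For distinct $i,j,k$, the edge trinomials say that the number of true statements among
\begin{equation}\label{eq:three}
i\sim_Sj,\qquad i\sim_{S\sd k}j,\qquad(i\sim_Sk\text{ and }j\sim_Sk)
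\end{equation}
is never one. Changing one element at a time, we deduce that
\begin{equation}\label{eq:shift}
\nu_{S\sd X}(i)=\nu_S(i)\qquad\text{whenever}\quad X\cap\nu_S(i)=\emptyset .
\end{equation}
Square brackets around a statement denote its truth value, $0$ or $1$.

\begin{lemma}\label{lem:star}
For $s\ne t$ and $S,T\subseteq F$, let $D=(S\sd T)\cap\nu_S(s)\cap\nu_T(t)$. Then
\[
|D|+[s\sim_St]+[s\sim_Tt]\ne1 .
\]
In particular, no vertex of $\Gamma$ lies on exactly one surviving edge.
\end{lemma}

\begin{proof}
Let $X=(S\sd T)\setminus\nu_S(s)$ and $Y=(S\sd T)\setminus XD$. By \eqref{eq:shift}, replacing $S,T$ by $S\sd X,T\sd Y$ changes neither neighborhood. So we may assume $S\sd T=D$. If $D=\emptyset$, the sum is even. If $D=\{k\}$, apply \eqref{eq:three} to $s,t,k$. The case $|D|\ge2$ is trivial.
\end{proof}

For $|N|\ge2$, the cut around the antipodal pair $\{\emptyset,N\}$ is the quadric
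\begin{equation}\label{eq:anti}
\sum_{j\in N}\bigl(a_{sj|N\setminus j}\,a_{tj}-a_{sj}\,a_{tj|N\setminus j}\bigr).
\end{equation}

\begin{lemma}\label{lem:six}
If $|N|\le3$, then $\G$ is compatible with \eqref{eq:anti}.
\end{lemma}

\begin{proof}
Let $A,A',B,B'$ be the intersections of $N$ with $\nu_\emptyset(s),\nu_N(s),\nu_\emptyset(t),\nu_N(t)$. Suppose that exactly one term survives, that is,
\begin{equation}\label{eq:one}
|A'\cap B|+|A\cap B'|=1 .
\end{equation}
Then $A\cap A'$ and $B\cap B'$ are disjoint. By symmetry in $s,t$ we may assume $|A\cap A'|\le1$. Put $S=N\setminus A$ and $T=S\cup(A\cap A')$. By \eqref{eq:shift} we have $\nu_S(s)=\nu_\emptyset(s)$ and $\nu_T(s)=\nu_N(s)$. If $A\cap A'=\emptyset$, then $S=T$. This forces $A=A'=\emptyset$, contrary to \eqref{eq:one}.

So $A\cap A'=\{k\}$ and $T=S\sd k$. Applying \eqref{eq:three} to $s,l,k$ for each $l\in N\setminus k$ gives $\nu_S(k)\cap N=A\sd A'$. Now apply Lemma~\ref{lem:star} to $k,t$, first with the sets $S,\emptyset$ and then with $S,N$. We find
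\[
|A'\cap B|+[k\sim_St]\ne1\qquad\text{and}\qquad|A\cap B'|+[k\sim_St]\ne1 .
\]
Together these contradict \eqref{eq:one}.
\end{proof}

We can now prove the optimal extension of \cite[Theorem~2.4]{BDKS}.

\begin{theorem}\label{thm:main}
For every $n$, a subset of $\mathcal A$ is a gaussoid if and only if it is compatible with all quadrics in $J_n$ that have at most seven terms. For $n\le4$, gaussoids are compatible with all quadrics in $J_n$. For each $n\ge5$, some gaussoid is incompatible with a quadric in $J_n$ that has eight terms.
\end{theorem}

\begin{proof}
The last claim is Example~\ref{ex:eight}. Since edge trinomials have three terms, it remains to prove the compatibility claims for a gaussoid $\G$. We pass to a face as in Section~\ref{s:cuts}.

\emph{Type $2$.} Put $m=|N|$. By Proposition~\ref{prop:cut}, it suffices to treat a cut with at most seven edges. Let $U$ be its smaller side, and let $u=|U|\le2^{m-1}$.

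We first show $u\le2$. Suppose $u\ge3$, so $m\ge3$. By the edge-isoperimetric inequality \cite{Har}, at least $u(m-\log_2u)$ cube edges leave $U$. This function is concave in $u$. For $m\ge4$ it exceeds $7$ at both $u=3$ and $u=2^{m-1}$, a contradiction. For $m=3$, the graph $\Gamma$ is $K_{4,4}$ with a perfect matching doubled. It is $5$-regular, three vertices span at most three edges, and four vertices span at most six. So the cut again has at least eight edges.

The case $u=1$ is Lemma~\ref{lem:star}. Suppose that $U$ consists of two vertices that are not antipodal. They are joined by at most one edge. If exactly one surviving edge left $U$, then one of the two vertices would lie on exactly one surviving edge, contrary to Lemma~\ref{lem:star}. Finally, the cut around an antipodal pair has $2m$ edges. So $m\le3$, and Lemma~\ref{lem:six} applies after a reflection.

\emph{Type $0$, with $|F|\ge5$.} We claim that every nonzero pure quadric in $J_F$ has at least eight terms. Otherwise it has at most three active pairs, and \eqref{eq:skew} holds. Join $P$ and $Q$ when $\gamma_{PQ}\ne0$. This graph on the active pairs has no isolated vertex, so it is a path or a triangle.

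At each end of a path, $c_P$ is a multiple of one character and gives $2^{|F|-3}\ge4$ terms. A triangle requires $|F|\ge6$. Each of its functions $c_P$ involves two characters, so it is nonzero on at least half of its domain and gives at least $2^{|F|-4}\ge4$ terms. This proves the claim.

\emph{Type $0$, with $|F|\le4$.} By Proposition~\ref{prop:match}, there are no pure relations for $|F|\le3$. For $F=[4]$ they are spanned by
\[
a_{12}a_{12|34}-a_{12|3}a_{12|4}-a_{34}a_{34|12}+a_{34|1}a_{34|2}
\]
and two relabelings of it. The three have no monomial in common, so it suffices to treat this one. Suppose that exactly one term survives. By symmetry, it is one of the last two, and $a_{12},a_{12|3}\in\G$. By \eqref{eq:three} we may assume $a_{13}\in\G$. Then \eqref{eq:shift} gives $a_{13|2}\in\G$, and also
\[
a_{34}\in\G\iff a_{34|1}\in\G,\qquad a_{34|2}\in\G\iff a_{34|12}\in\G .
\]
So both or neither of the last two terms survive, a contradiction.

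If $n\le4$, then $m\le2$ and every cut of $\Gamma$ has at most six edges. In that case the argument covers all quadrics.
\end{proof}

\section{Forbidden Minors}\label{s:minors}

One might hope to save the conjecture by excluding finitely many non-realizable minors. To see that this fails, we need a way to construct realizations.

Equip $\RR^n\oplus\RR^n$ with the symplectic form $u\cdot w'-u'\cdot w$. For $|I|=|J|$ let
\[
E_{I,J}=\{(u,w):u_l=0\text{ for }l\notin I,\ w_l=0\text{ for }l\in J\}.
\]
This space has dimension $n$, and $E_{I,J}^\perp=E_{J,I}$. The Lagrangian subspaces that meet $E_{\emptyset,\emptyset}$ trivially are the graphs $\{(u,\Sigma u)\}$ of symmetric matrices. They are dense in the Lagrangian Grassmannian, so the Pl\"ucker coordinates of any Lagrangian subspace give a zero of $J_n$. The coordinate that represents $\det\Sigma_{I,J}$ vanishes if and only if the subspace meets $E_{I,J}$ nontrivially.

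\begin{lemma}\label{lem:extend}
Let $\mathcal E$ be a nonempty finite family of $n$-dimensional subspaces that is closed under $\perp$. An isotropic subspace $V$ that meets each member of $\mathcal E$ trivially lies in a Lagrangian subspace with the same property.
\end{lemma}

\begin{proof}
Suppose $\dim V<n$ and let $E\in\mathcal E$. Since $V\cap E^\perp=0$, we have $V^\perp+E=\RR^{2n}$. But $V+E\ne\RR^{2n}$, so $V^\perp\not\subseteq V+E$. Choose $v\in V^\perp$ outside the finitely many spaces $V+E$. Replace $V$ by $V+\RR v$ and repeat.
\end{proof}

For disjoint $I,J,K$ with $I,J\neq\emptyset$, independence of $I$ and $J$ given $K$ corresponds to the set
\[
\langle I,J|K\rangle=\{a_{ij|L}:i\in I,\ j\in J,\ K\subseteq L\subseteq IJK\setminus ij\}.
\]

\begin{theorem}\label{thm:minors}
For each $n\ge5$ there is a gaussoid on $[n]$ that is incompatible with a quadric in $J_n$ and whose proper minors are all realizable.
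\end{theorem}

\begin{proof}
For $n=5$ take Example~\ref{ex:eight}. Its minors on facets of the cube are
\[
\{a_{12|34},a_{34},a_{34|12}\},\qquad\{a_{12|3},a_{12|4},a_{34|1},a_{34|2}\},
\]
and gaussoids with at most two elements. All are realizable by the classification for $n=4$ in \cite{LM}, which is listed in \cite[\S\,4]{BDKS}.

For $n\ge6$, partition $[n]$ into $\{s,t\}$, $A=\{1,2\}$ and $B$. Put $N=AB$ and
\[
\mathcal H=\langle s,B|\emptyset\rangle\cup\langle s,B|A\rangle\cup\langle t,2|\emptyset\rangle\cup\langle t,A|B\rangle .
\]
The only term of \eqref{eq:anti} that survives $\mathcal H$ is $a_{s1|N\setminus1}a_{t1}$.

We claim that the union of any three of these four parts is realizable. This proves the theorem. Indeed, the gaussoid axioms \cite{LM} have two antecedents, so $\mathcal H$ is then a gaussoid. Moreover, for each facet of the cube, one of the four parts has no element in that facet. So each proper minor of $\mathcal H$ is a minor of a realizable gaussoid.

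Write $\{s,t\}=\{x,y\}$, where both parts involving $x$ are retained. They have the form $\langle x,Y'|\emptyset\rangle$ and $\langle x,Y|X\rangle$, where $X,Y$ partition $N$, $|X|\ge2$ and $Y'\subseteq Y$. We first realize these two parts on the ground set $xN$. Writing $e_I$ for the indicator vector of $I$, put
\[
(u_1,w_1)=\bigl(e_x,\ (|X|+1)e_x+e_{N\setminus Y'}\bigr),\qquad(u_2,w_2)=(e_x-e_X,\ e_x).
\]
The matrices $U=(u_1\,u_2)$ and $W=(w_1\,w_2)$ satisfy $U^TW=\left(\begin{smallmatrix}|X|+1&1\\1&1\end{smallmatrix}\right)$. This is symmetric, so the two vectors span an isotropic plane $V$. Let $\Pi$ be the orthogonal projection onto $\ker U^T$. The affine space of symmetric matrices with $\Sigma U=W$ contains the positive definite matrix $W(U^TW)^{-1}W^T+\Pi$.

A vector in $E_{iK,jK}$ has $u_lw_l=0$ for all $l\ne i$. The vector $\alpha(u_1,w_1)+\beta(u_2,w_2)$ has $u_lw_l=-\alpha\beta$ for all $l\in X$. Since $|X|\ge2$, it can lie in $E_{iK,jK}$ only if $\alpha\beta=0$. Now $(u_1,w_1)$ lies there exactly when $i=x$ and $jK\subseteq Y'$. Likewise $(u_2,w_2)$ lies there exactly when $i=x$ and $X\subseteq K$.

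So the minors in the two parts vanish on our affine space. No other $a_{ij|K}$ vanishes identically, by Lemma~\ref{lem:extend} with $\mathcal E=\{E_{iK,jK},E_{jK,iK},E_{\emptyset,\emptyset}\}$. A generic positive definite point therefore realizes the two parts. In particular, all principal and almost-principal minors of $\Sigma_{N,N}$ are nonzero.

Next we choose the column $v=\Sigma_{N,y}$. Let $jK\subseteq N$. If the third part is $\langle y,Z|\emptyset\rangle$, take $v$ generic among the vectors that vanish on $Z$. Then
\[
a_{yj|K}=p_Kv_j-\sum_{k\in K}a_{jk|K\setminus k}\,v_k
\]
is zero exactly when $jK\subseteq Z$. If the third part is $\langle y,N\setminus Z|Z\rangle$, take $v=\Sigma_{N,N}\,\xi$, where $\xi$ is generic with support $Z$. Then
\[
a_{yj|K}=p_{jK}\xi_j+\sum_{l\in N\setminus jK}a_{jl|K}\,\xi_l
\]
is zero exactly when $Z\subseteq K$.

Finally, choose $\sigma_{ss},\sigma_{st},\sigma_{tt}$ anew and generically, with $\sigma_{ss},\sigma_{tt}$ large enough to make $\Sigma$ positive definite. This does not affect $a_{sj|K}$ or $a_{tj|K}$ for $jK\subseteq N$. Every other almost-principal minor is a nonzero polynomial in these three entries:
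\begin{itemize}
\item The minor $a_{st|K}$ has the coefficient $p_K$.
\item For $i,j\in N$, the minor $a_{ij|K}$ has the coefficient $a_{ij|K\cap N}$.
\item Up to sign, $a_{sj|tK}$ and $a_{tj|sK}$ have the coefficients $a_{sj|K}$ and $a_{tj|K}$. The first is nonzero for $j\in A$, and the second for $j\in B$.
\end{itemize}
This proves the claim.
\end{proof}

Consider any minor-closed class that contains the realizable gaussoids and whose members are compatible with all quadrics. By Theorem~\ref{thm:minors}, it has a forbidden minor of each size $n\ge5$.

\section{Inference Rules}\label{s:rules}

The gaussoids $\mathcal H$ are all described by four independence statements, so a single rule with set-valued variables excludes them. We now show that no finite list of such rules characterizes compatibility with quadrics. An \emph{inference rule with $k$ antecedents} says that a conjunction of $k$ statements $\langle I,J|K\rangle\subseteq\G$ implies a disjunction of such statements.

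Let $n=2r+1$ with $r\ge5$. For $b\in[r]$ put $P_b=\{2b-1,2b\}$, $\eta_b=\chi_{P_b}$ and $Q_b=P_{b-1}P_{b+1}$, with subscripts modulo $r$. By Corollary~\ref{cor:skew}, the ideal $J_n$ contains the pure quadric $h$ with active pairs $P_b$ and coefficient functions
\[
h_1=\eta_2+\eta_r,\qquad h_b=\eta_{b+1}-\eta_{b-1}\quad(1<b<r),\qquad h_r=-\eta_1-\eta_{r-1}.
\]
Let $\K$ be the set of all $a_{P_b|K}$ with $|K|$ even and $h_b(K)\ne0$. Explicitly, $|K\cap Q_b|$ and $|K\setminus Q_b|$ are both odd if $1<b<r$, and both even if $b\in\{1,r\}$. The set $\K$ is sparse. Since $n$ is odd, it contains exactly one factor of each term of $h$.

Let $\mathcal Z\subset\K$ consist of the $2^{r-1}$ unknowns $a_{12|K}$ for which $K$ is a union of pairs $P_b$. Reflecting in both directions of a pair $P_b$ preserves $\K$ and the set of monomials of $h$. These symmetries act transitively on $\mathcal Z$.

\begin{theorem}\label{thm:rules}
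For $\mathcal Y\subseteq\mathcal Z$, the gaussoid $\K\setminus\mathcal Y$ is compatible with all quadrics in $J_n$ if and only if $|\mathcal Y|\ne1$.
\end{theorem}

\begin{proof}
Exactly $|\mathcal Y|$ terms of $h$ survive. So it suffices to show that a quadric $f$ of a single weight that is incompatible with $\K\setminus\mathcal Y$ has the same monomials as $h$.

\emph{Step 1: $f$ is not of type $2$.} We show that the surviving part of $\Gamma$ has no bridge. For $|N|=1$ this is compatibility with an edge trinomial, so let $|N|\ge2$. If $st$ is one of the $P_b$, then all cube edges survive and there is no bridge.

Otherwise all diagonals survive. So do the cube edges in all directions not paired with $s$ or $t$. Together they form a spanning subgraph without bridges. It is connected unless $N$ contains both an element $s'$ paired with $s$ and an element $t'$ paired with $t$. In that case it has two components, distinguished by $\chi_{s't'}$. By sparsity, an edge survives in each of the directions $s'$ and $t'$, and both edges join the two components. So again there is no bridge.

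\emph{Step 2: no term of $f$ survives $\K$.} By Step 1, $f$ is pure on some face $(F|L)$. At most one of its terms survives $\K$. By Corollary~\ref{cor:skew}, its active pairs are among the $P_b$, and its coefficient functions are $c_b=\sum_k\gamma_{bk}\eta_k$ with $\gamma$ skew-symmetric. Call $k$ a \emph{partner} of $b$ if $\gamma_{bk}\ne0$.

Suppose that a term belonging to $P_b$ survives $\K$, and let $k$ be a partner of $b$. The map $K\mapsto K\sd P_k$ preserves $c_b$ and $\K$, so it fixes that term. This forces $F=P_bP_k$. Then $f$ has four terms, contrary to Theorem~\ref{thm:main}.

\emph{Step 3: identifying $f$.} By Step 2, an element of $\mathcal Y$ occurs in $f$. By symmetry we may assume it is $a_{12}$. Then $L=\emptyset$ and $c_1(\emptyset)\ne0$. For active $b$ put $X_b=F\cap Q_b$ and $Y_b=F\setminus P_bQ_b$. We claim:
\begin{itemize}
\item[$(\dagger)$] If $T\in\{X_b,Y_b,X_bY_b\}$ is nonempty and has even size, then $b$ has exactly two partners $k,l$, and $T=P_kP_l$.
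\end{itemize}
Indeed, $\chi_T$ is constant on the sets $K\subseteq F\setminus P_b$ with $a_{P_b|K}\in\K$, and $\chi_T(K)=\chi_T(K')$. By Step 2 it is constant on the support of $c_b$, so $\chi_Tc_b=\pm c_b$. Comparing Fourier expansions, we see that for each partner $k$ there is a partner $l$ with $T\sd P_k=P_l$. This proves $(\dagger)$.

It follows that $|X_b|$ and $|Y_b|$ are not both odd. Otherwise $X_bY_b$, and hence $X_b$, would be a union of pairs $P_k$. Thus, for active $b$ with $1<b<r$, neither $a_{P_b|\emptyset}$ nor $a_{P_b|X_bY_b}$ lies in $\K$, and so $c_b(\emptyset)=0$. Skew-symmetry gives $\sum_bc_b(\emptyset)=0$. Hence $r$ is active.

For active $b\ne1$, the set $X_b$ is nonempty. This follows from Step 2 if $b<r$, and from $P_1\subseteq F$ if $b=r$. Call such an index \emph{even} or \emph{odd} according to the parity of $|X_b|$. An even index $b$ has the partners $b\pm1$, by $(\dagger)$. Its function $c_b$ vanishes wherever $h_b$ does, so it is a multiple of $h_b$.

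Suppose that $b$ is an odd index. Then $|Y_b|$ is even, so $Y_b$ is empty or a union of two pairs. Hence $F$ splits exactly one pair $P_m$, and every odd index is one of $m\pm1$. If $Y_b=\emptyset$, then $P_1$ and $P_r$ are the only pairs inside $F$. This gives $b=r$, $m=r-1$ and $X_1=P_r$, contrary to $(\dagger)$.

So every odd index $b$ has two partners, both different from $b\pm1$. Neither of them can be an even index. It follows that $m-1$ and $m+1$ are both odd indices, with
\[
Y_{m-1}=P_1P_{m+1}\qquad\text{and}\qquad Y_{m+1}=P_1P_{m-1}.
\]
Neither index equals $r$, since $P_1\subseteq X_r$. Therefore $P_r\subseteq X_{m-1}\cap X_{m+1}$. As $r\ge5$, this intersection is the single element of $F\cap P_m$, a contradiction.

Thus all active $b\ne1$ are even. Starting from $r$, we find that $r,r-1,\dots,2$ are active. By skew-symmetry there is one scalar $\lambda\neq0$ with $c_b=\lambda h_b$ for all $b$. Finally, $(\dagger)$ for $X_rY_r$ rules out $F=[2r]$. So $F=[n]$ and $f=\lambda h$.
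\end{proof}

\begin{corollary}\label{cor:rules}
Let $n\ge11$ be odd. Any system of inference rules that characterizes compatibility with all quadrics in $J_n$ contains a rule with at least $2^{(n-3)/2}-1$ antecedents.
\end{corollary}

\begin{proof}
Some rule is violated by $\K\setminus\{a_{12}\}$. By sparsity, each of its antecedents is a single unknown. Suppose that some $g\in\mathcal Z\setminus\{a_{12}\}$ is not among them. Then $\K\setminus\{a_{12},g\}$ violates the rule too, contrary to Theorem~\ref{thm:rules}.
\end{proof}

A quadric of a single weight has at most $n^22^n$ terms, so that many antecedents suffice. The number required is therefore $2^{\Theta(n)}$ for odd $n$. The gaussoid axioms have two.

\section{Higher Degrees}\label{s:higher}

The unknowns in Example~\ref{ex:eight} lie close together in the cube. For families of parallel $2$-faces that are far apart, a much stronger form of the conjecture holds.

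\begin{theorem}\label{thm:degree}
Let $d\ge1$, $n\ge216d^2$ and $\varepsilon=1/(24d\cdot12^d)$. Let $\mathcal C$ be a family of at most $e^{\varepsilon n}$ subsets of $\{3,\dots,n\}$, any two of which differ in at least $n/3$ elements. Then the gaussoid $\G=\{a_{12|K}:K\in\mathcal C\}$ is compatible with every polynomial of degree at most $d$ in $J_n$.
\end{theorem}

\begin{proof}
Let $x_1,\dots,x_d$ be unknowns outside $\G$, possibly repeated. It suffices to find a zero of $J_n$ at which all of $\G$ vanishes and no $x_l$ does. If $x_l$ represents $\det\Sigma_{I,J}$, put $\mathcal E_l=\{E_{I,J},E_{J,I}\}$. Write $E_K=E_{1K,2K}$. By Lemma~\ref{lem:extend}, we need an isotropic subspace that meets every $E_K$, $K\in\mathcal C$, nontrivially and every member of $\mathcal E=\bigcup_l\mathcal E_l$ trivially.

Let $S_l$ be a vertex of the face labeled $x_l$. Call $K\in\mathcal C$ \emph{near $l$} if $|K\sd S_l|<n/6$. At most one $K$ is near each $l$. For $i\ge3$, let $e_i^K\in E_K$ be $(e_i,0)$ if $i\in K$, and $(0,e_i)$ otherwise. Initially, mark the indices $1,2$ and the directions of all faces $x_l$ as \emph{used}. Any other index becomes used once it appears in a vector below. If $i\in K\sd S_l$ is unused, then the coordinate on which $e_i^K$ is supported vanishes on the spaces in $\mathcal E_l$.

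For the sets $K$ that are near some $l$, we build vectors $v_K\in E_K$ in three stages.
\begin{enumerate}
\item For each $E\in\mathcal E$ choose a standard basis vector in $E_K\setminus E$, and let $v_K$ be their sum. This is possible because $a_{12|K}$ is none of the $x_l$.
\item For any two such sets $K,K'$, choose an unused $i\in K\sd K'$. Add $e_i^K$ to $v_K$, and add a multiple of $e_i^{K'}$ to $v_{K'}$ that makes these two vectors orthogonal. No other pairing changes.
\item Whenever $K$ is not near $l$, choose an unused $i\in K\sd S_l$ and add $e_i^K$ to $v_K$.
\end{enumerate}
At most $8d^2$ indices are used so far, so these choices can be made.

The other members of $\mathcal C$ are treated in rounds. Suppose that at most $n/12$ indices are used, and pick $i_1,\dots,i_d\in[n]$ independently and uniformly. For each remaining $K$, with probability at least $12^{-d}$, every $i_l$ is an unused element of $K\sd S_l$. So one tuple has this property for at least a fraction $12^{-d}$ of the remaining sets. The vector $\sum_le_{i_l}^K\in E_K$ is the same for all these $K$. Record it and discard these sets. The process ends after at most $12^d\varepsilon n+1$ rounds. It uses at most $8d^2+d+n/24\le n/12$ indices in total, as assumed.

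The recorded vectors and the $v_K$ span an isotropic subspace that meets every $E_K$ nontrivially. Suppose that a linear combination of them lies in $E\in\mathcal E_l$. Apart from the at most one $v_K$ with $K$ near $l$, each of our vectors has a nonzero coordinate that vanishes on $E$ and on all the other vectors. Its coefficient is therefore zero. The remaining coefficient is zero too, since $v_K\notin E$ by the first stage.
\end{proof}

For large $n$, a greedy choice yields such a family $\mathcal C$ of size $\lfloor e^{\varepsilon n}\rfloor$, and all its subfamilies qualify. Hence doubly exponentially many gaussoids are compatible with all relations of degree at most $d$. By contrast, complex symmetric matrices give only $2^{O(n^3)}$ gaussoids. As in \cite{BK}, this follows from Nelson's bound of $2^{O(n^3)}$ on the number of representable matroids \cite{Nel}, applied to $(\mathrm{Id}_n\ \Sigma)$. So no fixed degree suffices to detect non-realizability, even over $\mathbb C$.

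Two questions remain open. Corollary~\ref{cor:rules} concerns rules that characterize compatibility exactly, while Theorem~\ref{thm:minors} allows stronger axioms but only on boundedly many elements. We have not proved their common generalization.

\begin{problem}
Is there a constant $k$ such that, for all $n$, the inference rules with at most $k$ antecedents that hold for realizable gaussoids imply compatibility with all quadrics in $J_n$?
\end{problem}

\begin{problem}
Does the proportion of gaussoids on $[n]$ that are compatible with all quadrics tend to zero?
\end{problem}

\end{document}
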